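# A nine point theorem for 3-connected $K_{1,4}$-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a 3-connected graph of order $n$ with no induced $K_{1,4}$. We prove that any nine vertices of $G$ lie on a common cycle. Nine cannot be replaced by ten, and $K_{1,4}$ cannot be replaced by $K_{1,5}$. The result contains the nine point theorem of Holton, McKay, Plummer and Thomassen for cubic graphs, and that of Győri and Plummer for claw-free graphs. We also prove that $G$ has a cycle of length at least $n^{0.8}$. Both results follow from the construction of a 3-connected cubic graph whose cycles lift to cycles of $G$.

## 1. Introduction

Graphs in this paper are finite and simple. A *cut* is a set of vertices whose deletion leaves a disconnected graph, and $c(G)$ denotes the length of a longest cycle of $G$. A graph is *$K_{1,r}$-free* if it has no induced $K_{1,r}$, and *claw-free* if it is $K_{1,3}$-free.

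Dirac [7] proved that any $k$ vertices of a $k$-connected graph, $k\ge2$, lie on a cycle. The graph $K_{k,k+1}$ shows that this is best possible. For 3-connected cubic graphs much more is true.

**Theorem 1** (Holton, McKay, Plummer and Thomassen [11]). *Any nine vertices of a 3-connected cubic graph lie on a common cycle.*

Bau and Holton [1] determined when twelve vertices of such a graph lie on a cycle. Győri and Plummer [9] proved that the conclusion of Theorem 1 also holds for 3-connected claw-free graphs, and Chen, Lai, Li, Li and Mao [5] extended the twelve vertex result to closed trails in 3-edge-connected graphs.

Cubic graphs and claw-free graphs are both $K_{1,4}$-free. Flandrin, Győri, Li and Shu [8] studied this larger class and proved that, for $k\ge4$, any $2k$ vertices of a $k$-connected $K_{1,4}$-free graph lie on a cycle. To our knowledge, the best possible number of vertices for 3-connected $K_{1,4}$-free graphs has not been determined.

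The same three classes appear in the study of long cycles. Jackson and Wormald [12] gave a polynomial lower bound, with a small exponent, on the circumference of 3-connected $K_{1,r}$-free graphs. Bilinski, Jackson, Ma and Yu [3] obtained the exponent $0.753$ for 3-connected claw-free graphs and for 3-connected cubic graphs. For cubic graphs this was later improved. We state the special case that we need.

**Theorem 2** (Liu, Yu and Zhang [15, Theorem 1.1(a)]). *Let $H$ be a 3-connected cubic graph whose vertices have nonnegative integer weights of total $W$. Then $H$ has a cycle of weight at least $W^{0.8}$.*

We extend the nine point theorem and the exponent $0.8$ to all 3-connected $K_{1,4}$-free graphs.

**Theorem 3.** *Let $G$ be a 3-connected $K_{1,4}$-free graph of order $n$. Then every set of at most nine vertices of $G$ lies on a cycle, and $c(G)\ge n^{0.8}$.*

The number nine is best possible. The Petersen graph is a 3-connected $K_{1,4}$-free graph whose ten vertices lie on no cycle, and repeatedly replacing vertices by triangles gives arbitrarily large examples. The forbidden star is also best possible, since $K_{3,4}$ is 3-connected and $K_{1,5}$-free but has four vertices on no common cycle.

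Theorem 3 is a consequence of our main theorem.

**Theorem 4.** *For every 3-connected $K_{1,4}$-free graph $G$ there is a 3-connected cubic graph $H$ with $V(G)\subseteq V(H)$ such that*

1. *for every cycle $C$ of $H$, some cycle of $G$ contains $V(C)\cap V(G)$;*
2. *$c(G)\ge c(H)/6$.*

To deduce Theorem 3, apply Theorems 1 and 2 to $H$, with weight one on $V(G)$ and zero elsewhere, and use (1). By (2), every lower bound $\Omega(n^\beta)$ on the circumference of 3-connected cubic graphs also holds for 3-connected $K_{1,4}$-free graphs. The two classes therefore have the same optimal exponent, which is at most $\log_98$ by a construction of Bondy and Simonovits [4].

The connectivity assumption in the nine point theorem can be made local. Let $G$ be $K_{1,4}$-free, let $3\le|S|\le9$, and suppose that no set of at most two vertices separates two vertices of $S$. Then $S$ lies on a cycle. Indeed, if $G$ is neither complete nor 3-connected, take a smallest cut $Y$ and a component $K$ of $G-Y$ disjoint from $S$. Delete $K$, and join the two vertices of $Y$ if $|Y|=2$. The separation hypothesis is preserved. An induced $K_{1,4}$ using the new edge would give one in $G$, on replacing its leaf in $Y$ by a neighbor of its center in $K$. A cycle using the new edge can be rerouted through $K$, so induction applies.

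The closure of Ryjáček [17], which reduces claw-free graphs to line graphs, is not available in the presence of claws. We instead represent cliques of $G$ by trees of auxiliary vertices. For line graphs of 3-hypergraphs, the incidence graph plays a similar role in the work of Li, Ozeki, Ryjáček and Vrána [14], and Ozeki and Zhang [16] apply theorems on prescribed vertices to it. A general $K_{1,4}$-free graph has no such representation, because a neighborhood with independence number three need not be covered by three cliques. We show that in an extremal representation the only such neighborhood is a 7-cycle, and that the rest of the graph then forms a ring which allows cycles to be lifted. The analysis uses the splitting-off and uncrossing techniques of Bienstock, Brickell and Monma [2] and Jordán [13]. The method is specific to connectivity three, and does not decide whether 4-connected $K_{1,4}$-free graphs are Hamiltonian.

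Section 2 defines the representations and the operations on them. Theorem 4 is proved in Section 3.

## 2. Models and reductions

We begin with two facts about 3-connected graphs. The first is a standard property of vertex splitting. The second is a form of the alternative between contractible and removable edges; see Holton, Jackson, Saito and Wormald [10]. We include both proofs.

**Lemma 5.** *Let $M$ be 3-connected, and let $a,b$ be two neighbors of a vertex $v$ of degree at least four. Delete $va$ and $vb$, and add a new vertex $t$ adjacent to $v,a,b$. The resulting graph $M'$ is 3-connected.*

*Proof.* We have $M'/vt=M$. Suppose that $Y$ is a cut of $M'$ with $|Y|\le2$. Its image is a cut of $M$, unless $Y$ contains exactly one of $v,t$ and the other is an isolated vertex of $M'-Y$. The exception is impossible, since $v$ and $t$ have degree at least three in $M'$. ∎

**Lemma 6.** *Let $M$ be 3-connected, and let $t$ be a vertex with exactly three neighbors $v,a,a'$, where $d_M(v)\ge4$. Then either $M/vt$ is 3-connected, or $aa'\notin E(M)$ and $M-t+aa'$ is 3-connected.*

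*Proof.* Suppose that $M/vt$ is not 3-connected. Then $M$ has a cut $\{v,t,x\}$. Each component of $M-\{v,t,x\}$ is adjacent to all three of these vertices. Hence there are exactly two components, $A\ni a$ and $A'\ni a'$, and $aa'\notin E(M)$.

Suppose that $M-t+aa'$ has a cut $Y$ with $|Y|\le2$. Partition its remaining vertices into nonempty sets $P,Q$ with no edge between them, where $a,a'\notin P$. Then $v\in P$, since otherwise $Y$ is a cut of $M$. Thus $Y$ meets every path from $v$ to $t$ in $M-vt$. There are such paths through $A$ and through $A'$, so $Y=\{y,y'\}$ with $y\in A$ and $y'\in A'$.

If $x\in Q$, then the neighbors of $P\cap A$ in $M$ lie in $\{v,y\}$, so $P\cap A=\emptyset$. Similarly $P\cap A'=\emptyset$. Hence $P=\{v\}$ and $d_M(v)\le3$, a contradiction. If $x\in P$, then the neighbors of $Q\cap A$ lie in $\{t,y\}$ and those of $Q\cap A'$ lie in $\{t,y'\}$. Hence $Q=\emptyset$, again a contradiction. ∎

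For the rest of the paper, $G$ is a 3-connected $K_{1,4}$-free graph. A *clique* is a nonempty set of vertices that are pairwise adjacent in $G$.

**Definition 1.** Let $M$ be a 3-connected graph with $V(G)\subseteq V(M)$. Call the vertices of $G$ *real* and the other vertices of $M$ *auxiliary*. We call $M$ a *model* if the following conditions hold.

- (M1) The auxiliary vertices have degree three and induce a forest. The components of this forest are the *auxiliary trees*.
- (M2) Two real vertices are adjacent in $G$ whenever $M$ contains a path between them with no real internal vertex.

A model is *minimal* if $|E(M)|-|V(M)|$ is as small as possible.

The graph $G$ is itself a model, so minimal models exist. Condition (M2) says that edges of $M$ between real vertices are edges of $G$, and that the real neighbors of each auxiliary tree form a clique.

For a real vertex $v$ of a model $M$, let $X_v$ consist of $v$ and the vertices of all auxiliary trees adjacent to $v$. Let $N_v$ be the set of neighbors of $X_v$ outside $X_v$. All vertices of $N_v$ are real and are adjacent to $v$ in $G$. Let $M_v$ be obtained from $M$ by contracting $X_v$ to the vertex $v$.

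**Lemma 7.** *Let $M$ be a minimal model and let $v$ be a real vertex of degree at least four. Then $M_v$ is a minimal model, $X_v$ induces a tree in $M$, and each vertex of $N_v$ has exactly one neighbor in $X_v$. In particular, the edges of $M$ at $v$ determine a partition of $N_v$ into $d_M(v)$ cliques.*

*Proof.* Suppose that $v$ has an auxiliary neighbor $t$, and apply Lemma 6. In the second outcome, $M-t+aa'$ is a model with a smaller value of $|E|-|V|$, which is impossible. Thus $M/vt$ is 3-connected, and it is a model. By minimality, no parallel edges were merged in the contraction. Hence $M/vt$ is minimal, the degree of $v$ has increased by one, and all other degrees are unchanged. Repeating this step until $v$ has no auxiliary neighbor proves the first assertion.

Each edge of $M$ at $v$ leads either to a single vertex of $N_v$, or to an auxiliary tree whose other real neighbors form a clique. These sets partition $N_v$. ∎

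The contraction can be reversed using any partition into at least three cliques.

**Lemma 8.** *In the setting of Lemma 7, let $K_1,\dots,K_q$ be a partition of $N_v$ into cliques, where $q\ge3$. There is a minimal model obtained from $M-X_v$ by adding $v$ and joining it to each $K_j$, by an edge if $|K_j|=1$ and through a new auxiliary tree otherwise. In this model $v$ has degree $q$, and every other real vertex has the same degree as in $M$.*

*Proof.* Start with $M_v$, and regard $K_1,\dots,K_q$ as classes of neighbors of $v$. While some class contains two neighbors of $v$, apply Lemma 5 to them and replace them in their class by the new vertex. Before each step, $v$ has degree at least $q+1\ge4$. The steps preserve $|E|-|V|$ and the degrees of the other real vertices. The vertices created for $K_j$ form a tree whose set of real neighbors is the clique $K_j\cup\{v\}$. ∎

Finally, we use the strong perfect graph theorem in the following form.

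**Theorem 9** (Chudnovsky, Robertson, Seymour and Thomas [6]). *Let $F$ be a graph such that neither $F$ nor its complement has an induced odd cycle of length at least five. Then $V(F)$ can be partitioned into $\alpha(F)$ sets that induce complete graphs, where $\alpha(F)$ is the independence number of $F$.*

The complement of an odd cycle of length at least five is Hamiltonian. Hence a graph with no such partition contains a cycle of length at least five.

## 3. Proof of the main theorem

*Proof of Theorem 4.* Call a minimal model *optimal* if the sum of the degrees of its real vertices is as small as possible among minimal models. Let $M$ be an optimal model, and call a real vertex *large* if it has degree at least four in $M$. Claims 1–5 below hold for every optimal model and each of its large vertices.

Fix a large vertex $v$, and put $N=N_v$ and $L=M-X_v=M_v-v$. The graph $L$ is 2-connected. By Lemmas 7 and 8 and optimality, the least number of cliques partitioning $N$ is exactly $d_M(v)\ge4$. On the other hand, $\alpha(G[N])\le3$, since $G$ is $K_{1,4}$-free. By Theorem 9, $G[N]$ contains a cycle
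$$a_1a_2\cdots a_\ell a_1,\qquad \ell\ge5 .$$
Moreover $|N|\ge6$, because a 5-cycle can be covered by three cliques.

For $Z\subseteq V(L)$, let $\partial Z$ be the set of vertices of $L-Z$ with a neighbor in $Z$. A *fragment* is a nonempty set $Z\subseteq V(L)$ with $|\partial Z|\le2$, and its *trace* is $Z\cap N$. We shall use three properties.

- (F1) Every fragment meets $N$, since $M_v$ is 3-connected.
- (F2) A nonempty set $Z$ that misses at least two vertices of $L$ satisfies $|\partial Z|\ge2$, since $L$ is 2-connected.
- (F3) If two fragments intersect and their union contains at most four vertices of $N$, then their intersection and their union are fragments.

Property (F3) follows from (F2), from $|N|\ge6$, and from the submodular inequality
$$|\partial(Z\cap Z')|+|\partial(Z\cup Z')|\le|\partial Z|+|\partial Z'| .$$
By (F1) and (F3), two fragments with disjoint traces of total size at most four are disjoint.

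**Claim 1.** *For each $a\in N$ there is a fragment with trace $\{a\}$. For each edge $ab$ of $G[N]$ there is a fragment with trace $\{a,b\}$.*

*Proof.* Since $M_v$ is a minimal model, $M_v-va$ is not 3-connected. It has a cut of size at most two, which avoids $v$ because $L$ is 2-connected. A component not containing $v$ is a fragment, and by (F1) its trace is $\{a\}$.

Now delete $va$ and $vb$ from $M_v$, and add $ab$ if it is absent. The resulting graph satisfies (M1) and (M2) and has fewer edges, so it is not 3-connected. As before, it has a cut $Y$ avoiding $v$ with $|Y|\le2$, and a component $Z$ not containing $v$ is a fragment with trace contained in $\{a,b\}$. We may assume that $a\in Z$ and $b\notin Z$. Then $b\in Y$, and $Y=\partial Z$ by (F2).

Let $Z'$ be a fragment with trace $\{b\}$. It is disjoint from $Z$. Since $b\in\partial Z$, each of $\partial Z$ and $\partial Z'$ has a vertex in $Z\cup Z'$. Hence $Z\cup Z'$ is a fragment with trace $\{a,b\}$. ∎

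By (F3), there is a unique maximal fragment $Z_a$ with trace $\{a\}$, and a unique maximal fragment $Z_{ab}$ with trace $\{a,b\}$. We have $Z_a\subseteq Z_{ab}$. For distinct edges $ab,bc$ of $G[N]$, maximality gives
$$Z_{ab}\cap Z_{bc}=Z_b. \tag{1}$$

Every component of a fragment is a fragment, so $Z_a$ is connected by (F1). Call an edge $ab$ of $G[N]$ *serial* if $Z_{ab}$ is connected, and *parallel* otherwise. If $ab$ is parallel, then the components of $Z_{ab}$ are $Z_a$ and $Z_b$, and (F2) gives $\partial Z_a=\partial Z_b$.

A parallel edge $ab$ and a serial edge $bc$ cannot share the vertex $b$. Otherwise, the connected set $Z_{bc}$ contains a vertex of $\partial Z_b=\partial Z_a$. As $Z_a$ and $Z_{bc}$ are disjoint, it follows that $\partial Z_{bc}$ meets $Z_a$. Also $\partial Z_a\subseteq Z_{bc}\cup\partial Z_{bc}$. Thus $\partial(Z_a\cup Z_{bc})=\partial Z_{bc}\setminus Z_a$ has at most one element, contrary to (F2).

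**Claim 2.** *All edges of the cycle $a_1\cdots a_\ell a_1$ are serial.*

*Proof.* Otherwise they are all parallel, and the sets $Z_{a_1},\dots,Z_{a_\ell}$ have a common boundary $\{x,y\}$. They are distinct components of $M_v-\{v,x,y\}$. The vertices $x$ and $y$ have degree at least five, so they are real.

Apply Lemma 7 to the vertex $x$ of $M_v$. We obtain a minimal model $M'$ in which all neighbors of $v$ and of $x$ are real. Let $B_h$ be the component of $M'-\{v,x,y\}$ containing $a_h$. Then $B_h\subseteq Z_{a_h}$, so these components are distinct and $a_h$ is the only neighbor of $v$ in $B_h$. Each $B_h$ is adjacent to all of $v,x,y$.

Choose a neighbor $c_h$ of $x$ in each $B_h$. Since $G$ is $K_{1,4}$-free, $c_ic_j\in E(G)$ for some $i\ne j$. Choose $k\in\{i-1,i+1\}$ with $k\ne j$, where indices are taken modulo $\ell$, and put
$$M''=M'-\{va_i,\ va_k,\ xc_i,\ xc_j\}+\{a_ia_k,\ c_ic_j\}.$$
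This graph satisfies (M1) and (M2) and has fewer edges than $M'$. It therefore has a cut $Y$ with $|Y|\le2$.

The set $U=B_i\cup B_j\cup B_k$ is connected in $M''$ and is adjacent to all of $v,x,y$. The same holds for each of the remaining sets $B_h$, of which there are at least two. One of these sets, or $U$, avoids $Y$. Hence the vertices of $\{v,x,y\}\setminus Y$ lie in a single component of $M''-Y$.

Let $D$ be another component. Then $D\subseteq U$, because the components of $M'-\{v,x,y\}$ outside $U$ have kept all their edges. Each nonempty set $D\cap B_h$ has at least three neighbors in $M'$. Each of these neighbors belongs to $Y$ or is joined to $D\cap B_h$ by a deleted edge.

- If $D$ meets $B_k$, it follows that $Y\subseteq B_k\cup\{x,y\}$ and $a_k\in D$. Then $B_i\cup B_j\subseteq D$, and the edge $va_j$ gives $v\in D$, a contradiction.
- If $D$ meets $B_j$, it follows that $Y\subseteq B_j\cup\{v,y\}$ and $c_j\in D$. Then $B_i\cup B_k\subseteq D$, and the edge $xc_k$ gives $x\in D$, a contradiction.
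- Otherwise $D\subseteq B_i$. If $D$ loses the neighbor $v$, it gains the neighbor $a_k$. If it loses the neighbor $x$, it gains the neighbor $c_j$. Thus $D$ has at least three neighbors in $M''$, a contradiction. ∎

Write $Z_i=Z_{a_i}$ and $Z_{i,i+1}=Z_{a_ia_{i+1}}$.

**Claim 3.** *The graph $G[N]$ is the 7-cycle $a_1\cdots a_7a_1$, and the sets $Z_{i,i+1}$ cover $V(L)$. The vertex $v$ has degree four in $M$. It has one real neighbor, and three auxiliary neighbors, each of which is also adjacent to two consecutive vertices of this cycle.*

*Proof.* The connected sets $Z_{i-1,i}$ and $Z_{i,i+1}$ properly contain $Z_i$, so each contains a vertex of $\partial Z_i$. By (1), these vertices are different. Thus
$$\partial Z_i=\{x_i,y_i\},\qquad x_i\in Z_{i-1,i}\setminus Z_{i,i+1},\qquad y_i\in Z_{i,i+1}\setminus Z_{i-1,i}.$$
A third edge of $G[N]$ at $a_i$ would also be serial, and would require a third vertex of $\partial Z_i$. So there is no such edge.

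The vertices $x_i$ and $y_{i+1}$ belong to $\partial Z_{i,i+1}$. They are distinct, because $Z_{i-1,i}$ and $Z_{i+1,i+2}$ are disjoint. Hence
$$\partial Z_{i,i+1}=\{x_i,y_{i+1}\}. \tag{2}$$
The union of the sets $Z_{i,i+1}$ therefore has empty boundary, and equals $V(L)$. It follows that $G[N]$ is a cycle of length $\ell$.

Now $\lfloor\ell/2\rfloor=\alpha(G[N])\le3$ and $\lceil\ell/2\rceil=d_M(v)\ge4$. Thus $\ell=7$ and $d_M(v)=4$. The four cliques in Lemma 7 have sizes $2,2,2,1$. An auxiliary tree with three outgoing edges is a single vertex, which proves the last assertion. ∎

**Claim 4.** *No vertex of $N$ is large.*

*Proof.* Let $u\in N$. The 7-cycle $G[N]$ has a partition into four cliques in which $\{u\}$ is a class, and another in which it is not. Lemma 8 gives two corresponding optimal models, and $u$ has one more auxiliary neighbor in the second than in the first. If $u$ were large, Claim 3 would give it exactly three auxiliary neighbors in both. ∎

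**Claim 5.** *The sets $Z_1,\dots,Z_7$ partition $V(L)$. There is exactly one edge of $L$ between $Z_i$ and $Z_{i+1}$ for each $i$, and there are no other edges between different sets.*

*Proof.* Fix $i$, and put $J=Z_{i,i+1}\setminus(Z_i\cup Z_{i+1})$. It suffices to prove that $J=\emptyset$ for every $i$. Indeed, we then have $x_i\in Z_{i-1}$ and $y_i\in Z_{i+1}$, and $x_{i+1}y_i$ is the only edge between $Z_i$ and $Z_{i+1}$.

A vertex of $J$ with a neighbor in $Z_i\cup\{x_i\}$ belongs to $\partial Z_{i-1,i}=\{x_{i-1},y_i\}$. Since $x_{i-1}\notin Z_{i,i+1}$, this vertex is $y_i$. Similarly, the only vertex of $J$ that can have a neighbor in $Z_{i+1}\cup\{y_{i+1}\}$ is $x_{i+1}$. By (2), the boundary of $J\setminus\{y_i,x_{i+1}\}$ is contained in $\{y_i,x_{i+1}\}$. So (F1) gives $J\subseteq\{y_i,x_{i+1}\}$.

Suppose that $J\ne\emptyset$. By symmetry, we may assume that $w=y_i$ belongs to $J$. The maximality of $Z_i$ shows that $Z_i\cup\{w\}$ is not a fragment. Hence $w$ has at least two neighbors outside $Z_i\cup\{x_i\}$. By the preceding paragraph, this forces $w=x_{i+1}$, and these neighbors lie in $Z_{i+1}\cup\{y_{i+1}\}$. In the same way, $w$ has at least two neighbors in $Z_i\cup\{x_i\}$. Thus $w$ is a large vertex. Since $w\notin N$, the sets $X_w$ and $X_v$ are disjoint and nonadjacent.

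The neighbors of $Z_i$ in $M$ are $x_i$, $w$, and the neighbor of $a_i$ in $X_v$. Each component of $Z_i\setminus X_w$ has at least three neighbors in the 3-connected graph $M_w$. Therefore $x_i\notin X_w$, and each such component contains $a_i$ and is adjacent to $x_i$. The same argument applies to $Z_{i+1}$ and $y_{i+1}$. Hence the sets
$$A=(Z_i\setminus X_w)\cup\{x_i\},\qquad B=(Z_{i+1}\setminus X_w)\cup\{y_{i+1}\}$$
are connected, $X_w\subseteq Z_i\cup Z_{i+1}\cup\{w\}$, and $N_w\subseteq A\cup B$. Since $w$ has two neighbors on each side, Lemma 7 shows that $A$ and $B$ each contain at least two vertices of $N_w$.

There is no edge between $A$ and $B$. Indeed, $A\subseteq Z_{i-1,i}$ and $B\subseteq Z_{i+1,i+2}$, these two fragments are disjoint, and $B$ avoids $\partial Z_{i-1,i}=\{x_{i-1},w\}$.

Put $R=V(M)\setminus(X_w\cup A\cup B)$. This set contains $X_v$. It is connected, since a component of $R$ not containing $X_v$ would have no neighbors other than $x_i$ and $y_{i+1}$.

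Now apply Claims 1–3 to $w$. The 7-cycle $G[N_w]$ has at least two vertices in each of $A$ and $B$, so it has two disjoint edges between $A$ and $B$. These edges are the traces of two disjoint connected fragments of $M-X_w$.

Let $F$ be either of these fragments. It meets $A$ but does not contain $A$, so it has a boundary vertex in $A$. Likewise it has a boundary vertex in $B$. Hence it has none in $R$. Since $F$ is connected and meets both $A$ and $B$, it meets $R$, and therefore contains $R$. This contradicts the disjointness of the two fragments. ∎

We can now construct $H$. By Claim 4, no auxiliary tree is adjacent to two large vertices, and each vertex of a set $N_v$ has degree three. Hence each vertex belongs to at most three of the sets $N_v$ with $v$ large. These sets have size seven, so by Hall's theorem they have distinct representatives.

For each large vertex $v$, label the cycle $G[N_v]$ so that its representative is $a_6$. Apply Lemma 8 with the partition
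$$\{a_1,a_2\},\quad\{a_3,a_4\},\quad\{a_5,a_6\},\quad\{a_7\}.$$
This preserves optimality and does not affect $X_u$ or $N_u$ for any other large vertex $u$. We may thus assume that $M$ has this form at every large vertex.

Let $t_v$ be the auxiliary vertex adjacent to $v,a_5,a_6$. For each large $v$, apply Lemma 5 to its neighbors $t_v$ and $a_7$, and call the new vertex $s_v$. The resulting graph $H$ is cubic and 3-connected.

The components of $H-V(G)$ are trees. Call the components $\{s_v,t_v\}$ *special* and the others *ordinary*. The real neighbors of an ordinary component form a clique. The real neighbors of $\{s_v,t_v\}$ are $v,a_5,a_6,a_7$, and the only pair among them that is nonadjacent in $G$ is $a_5,a_7$.

**Claim 6.** *If a cycle $C$ of $H$ contains the path $a_5t_vs_va_7$, then it avoids at least one of $v$ and $a_6$.*

*Proof.* Take the partition of Claim 5 for $v$. For each other large vertex $u$, add $s_u$ to the set containing $u$. In $H$, each $Z_i$ then has exactly three outgoing edges: one to $Z_{i-1}$, one to $Z_{i+1}$, and one from $a_i$ to $X_v\cup\{s_v\}$.

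Suppose that $a_6\in V(C)$. Since $C$ does not use $a_6t_v$, it uses the edges from $Z_6$ to $Z_5$ and to $Z_7$. It also uses $a_5t_v$ and $a_7s_v$. A cycle uses an even number of the edges leaving any set, so $C$ uses neither the edge from $Z_5$ to $Z_4$ nor the edge from $Z_7$ to $Z_1$. It does not use $s_vv$ either. Hence $C$ lies in $Z_5\cup Z_6\cup Z_7\cup\{s_v,t_v\}$, and avoids $v$. ∎

Let $C$ be a cycle of $H$. If $C$ has at most two real vertices, then (1) of Theorem 4 holds because $G$ is 3-connected. Otherwise, divide $C$ into segments at its real vertices. The ends of each segment are adjacent in $G$, except for segments of the form $a_5t_vs_va_7$.

Replace each segment with adjacent ends by the corresponding edge of $G$. By Claim 6, we can replace each remaining segment by $a_5va_7$ or by $a_5a_6a_7$, using a middle vertex that is not on $C$. Different segments receive different middle vertices, since the representatives $a_6$ are distinct and are not large. We obtain a cycle $C'$ of $G$ containing $V(C)\cap V(G)$. This proves the first assertion of the theorem.

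For the second assertion, let $C$ be a longest cycle of $H$. For an ordinary component $T$, let $K_T$ be the clique of its real neighbors. There are exactly $|T|+2$ edges between $T$ and $K_T$.

Suppose first that $C$ has at least three real vertices, and let $C'$ be as above. For each ordinary component $T$ met by $C$, choose one segment through $T$. It corresponds to an edge of $C'$ with both ends in $K_T$, and different components give different edges. Taking these edges in turn, replace each by a path through all vertices of $K_T$ that are not yet on the cycle. Let $C''$ be the resulting cycle of $G$.

Every component $T$ of $H-V(G)$ met by $C$, whether ordinary or special, sends at least $|T|$ edges of $H$ to $V(C'')$. Since $H$ is cubic, these components have at most $3|C''|$ vertices in total. Hence $|C|\le4|C''|\le4c(G)$.

Finally, suppose that $C$ has at most two real vertices. If $|C|\le18$, then $c(G)\ge3\ge|C|/6$. Otherwise, $C$ meets a component $T$ with $|T|\ge(|C|-2)/2>8$. This component is ordinary, and
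$$|K_T|\ge\frac{|T|+2}{3}\ge\frac{|C|+2}{6}>3 .$$
The clique $K_T$ then carries a cycle of $G$ of length at least $|C|/6$. In every case $c(G)\ge c(H)/6$. ∎
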